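\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb,fullpage,enumerate,hyperref}
\numberwithin{equation}{subsection}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\tG}{\widetilde{G}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\oP}{\overline{P}}
\newcommand{\oT}{\overline{T}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\Fu}{\mathfrak{u}}
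\newcommand{\Fv}{\mathfrak{v}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\rs}{\mathrm{rs}}

\begin{document}

\title{The geometric side of the local twisted trace formula for Whittaker induction of coregular symmetric pairs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the geometric expansion, due to Beuzart-Plessis and Wan, of the local twisted trace formula for the Whittaker induction of a coregular symmetric pair, including its extension to Schwartz functions in the tempered case. The truncation is read off from operator norms, so that its comparison with the weights comes down to the ultrametric inequality. A finite difference then turns the oscillatory weights into counts of lattice points.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be a $p$-adic field, $(G,\tG)$ a connected reductive twisted space over $F$, $(H,\tH)$ a unimodular twisted subspace and $\xi\otimes\chi$ a unitary character of $\tH(F)$. A test function $f$ on $\tG(F)$ acts on $L^2(H(F)\backslash G(F),\xi\otimes\chi)$ through a kernel whose restriction to the diagonal is
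$$I(f,x)=\int_{\tH(F)}f(x^{-1}hx)(\xi\otimes\chi)(h)\,dh.$$
Its integral over $x$ usually diverges. One therefore chooses characteristic functions $\kappa_Y$ and studies
$$I_Y(f)=\int_{H(F)A_{\tG}(F)\backslash G(F)}I(f,x)\kappa_Y(x)\,dx,$$
where $A_{\tG}$ is the split center of $\tG$. In the group case, the asymptotics of $I_Y(f)$ were expressed by weighted orbital integrals by Arthur \cite{A91} and, for twisted spaces, by Waldspurger \cite{MW}. Beuzart-Plessis and Wan \cite{BW} extended this to Whittaker inductions of coregular symmetric pairs. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Main result}

Let $\tH=\tH_0\ltimes N$ come by Whittaker induction from a coregular twisted symmetric pair $(\tM,\tH_0)$ with involution $\iota$; the hypotheses are listed in Section \ref{setup}. The parameter $Y$ lies in a real affine space $\CA_{\tX,K}$, whose dimension we call $r$. It has a depth $d(Y)$ and a norm $N(Y)$. The geometric side is
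\begin{equation}\label{def J}
J_Y(f)=\int_{\Gamma(\tH_0)}D^{\tH}(t)\chi(t)\int_{B(F)\backslash G(F)}\int_{U(F)}f(x^{-1}tux)\,v_Y(x,u)\,du\,dx\,dt.
\end{equation}
Here $\Gamma(\tH_0)$ is the set of regular semisimple classes in $\tH_0(F)$, and $B$ and $U$ are the connected centralizers of $t$ in $MN$ and $N$. The truncation $\kappa_Y$ and the weight $v_Y$ are those of \cite{BW}. They are defined in Sections \ref{sec truncation} and \ref{sec weights}.

\begin{thm}\label{main}
Let $f\in C_c^\infty(\tG(F))$. If $(M,H_0)$ or $(G,H)$ is tempered, $f$ may be any function in the Harish-Chandra Schwartz space $\CC(\tG(F))$.
\begin{enumerate}[(i)]
\item The integrals defining $I_Y(f)$ and $J_Y(f)$ converge absolutely. The function $Y\mapsto J_Y(f)$ is a quasi-polynomial of degree at most $r$, hence a polynomial-exponential function on every rational lattice.
\item For every $k>0$ we have, uniformly for $d(Y)\geq0$,
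$$|I_Y(f)-J_Y(f)|\ll(1+N(Y))^r(1+d(Y))^{-k}.$$
In particular, for all $\epsilon,k>0$, we have $|I_Y(f)-J_Y(f)|\ll N(Y)^{-k}$ when $d(Y)>\epsilon N(Y)$.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.2]{BW} and its twisted form \cite[Theorem 6.5]{BW}.

\subsection{The method and earlier work}

The main difficulty is to show that, along the torus centralizing $t$ in $M$, the function $a\mapsto\kappa_Y(ax)$ is the characteristic function of an explicit polyhedron. In \cite{BW}, $\kappa_Y$ is glued from neighborhoods of infinity with the help of a theorem of Delorme \cite{Del}. A calculus of orthogonal sets relative to $B$ is then developed. Finally the torus is partitioned by an auxiliary orthogonal set, and each piece is treated by an extension of the arguments of \cite{A91,Beu}. See \cite[\S\S3.5, 3.6, 4.1, 4.2, 4.8, 6.2, 6.5]{BW}. We replace all of this by three observations.

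\begin{enumerate}
\item The truncation is given by the norms of $\iota(m)^{-1}m$ in a few explicit representations. The ultrametric inequality evaluates such a norm exactly as soon as one simple root is large (Proposition \ref{prop HX}).
\item If $\varpi_\alpha$ is a fundamental weight, $\varpi_\alpha-c\alpha$ is still dominant for small $c>0$. Because of this, every inequality that is not evaluated exactly holds with room to spare (Proposition \ref{prop comparison}).
\item The oscillatory factor in the weight is a combination of boundedly many characteristic functions of discrete orthants. So the weight is a combination of lattice point counts in combinatorial cubes (Proposition \ref{prop weight}).
\end{enumerate}

Several ingredients have precedents. Computing Cartan projections by operator norms is classical, see \cite{Ben}, and highest weight functions give a coarse estimate in \cite[Lemma 3.8]{BW}. Sparling \cite{Spa} truncates by the Cartan projection of $\iota(g)^{-1}g$ in an infinitesimal trace formula for split groups. Arthur's combinatorics is related to polytopes and lattice points in \cite{Kot,Spa,AK}. The orbit argument of Lemma \ref{lem fan}, the estimates of Section \ref{sec estimates} and the unfolding in Section \ref{sec proof} follow \cite{BW}, with some shortcuts. We prove them in full, and no result of \cite{BW} is assumed. The published results that we use are stated in Section \ref{quoted}.

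\subsection{Organization of the paper}

Section 2 fixes the notation. The truncation is studied in Section 3 and the weights in Section 4. Section 5 contains the convergence estimates, and Theorem \ref{main} is proved in Section 6.

\section{Groups and twisted spaces}

\subsection{Notation}

Varieties and subgroups are defined over $F$, and gothic letters denote Lie algebras. Let $\pi$ be a uniformizer and $q=|\pi|^{-1}$. We extend $|\cdot|$ to $\overline F$, take logarithms of real numbers in base $q$, and put $\log^+=\max(0,\log)$. On an affine variety with coordinates $x_i$ we use the log-norm $\sigma(x)=1+\max_i\log^+|x_i|$. A morphism $\varphi$ satisfies $\sigma(\varphi(x))\ll\sigma(x)$, and the converse holds if $\varphi$ is finite \cite[Proposition 18.1]{Kot}. On groups and twisted spaces we may take $\sigma$ biinvariant under a compact-open subgroup.

Twisted spaces are as in \cite{LW,MW}: they have $F$-points and, in the reductive case, act on the center by an automorphism of finite order. For semisimple $\gamma\in\tG(F)$, $G_\gamma$ is the connected centralizer and $D^{\tG}(\gamma)=|\det(1-\Ad_\gamma)_{\Fg/\Fg_\gamma}|$. Harish-Chandra's function $\Xi$ is transported to $\tG(F)$ by a base point. The space $\CC(\tG(F))$ consists of the functions that are biinvariant under a compact-open subgroup and are $O(\Xi\sigma^{-d})$ for all $d$. The pair $(G,H)$ is \emph{tempered} if $\Xi\sigma^{-d}$ is integrable over $H(F)$ for some $d$. Measures on quotients are normalized so that integration in stages holds.

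A \emph{quasi-polynomial of degree at most $r$}, on a real affine space with a rational structure on its translations, is a locally bounded function that is a polynomial of degree at most $r$ on each coset of some rational lattice, called a period lattice. It is $O((1+\|Y\|)^r)$ by interpolation, and it is determined by its values on any translate of an open cone.

\subsection{The setup}\label{setup}

Let $\iota$ be an involution of $(G,\tG)$. A parabolic subgroup $Q$ is \emph{$\iota$-split} if $\overline Q=\iota(Q)$ is opposite to $Q$. A torus is \emph{$(\iota,F)$-split} if it is split and $\iota$ acts on it by inversion.

Let $\tP=\tM N$ be a parabolic subspace with $P$ $\iota$-split and $\tM=\tP\cap\iota(\tP)$. Let $H_0=(M^\iota)^0$ and let $\tH_0$ be a component of $\tM^\iota$ with an $F$-point. Let $\chi$ be a unitary character of $\tH_0(F)$. Let $\xi(e^V)=\psi(\ell(V))$ be a character of $N(F)$, where $\psi$ is a nontrivial character of $F$ and $\ell\in(\Fn/[\Fn,\Fn])^*$. We put $H=H_0\ltimes N$, $\tH=\tH_0\ltimes N$ and assume the following.
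\begin{itemize}
\item The $M$-orbit of $\ell$ is open and $\tH_0$ fixes $\ell$. If $P\neq G$, the connected stabilizer of $\ell$ in $M$ is $H_0$.
\item (Coregularity.) $\tH_0(F)$ meets the regular semisimple locus $\tM_{\rs}$, and the function $D^{\tH_0}/(D^{\tM})^{1/2}$ on the intersection is locally bounded on $\tH_0(F)$.
\end{itemize}
Under $H_0$ and $\tH_0$, the space $\iota(\Fn)$ is both isomorphic and dual to $\Fn$. So their determinants on $\Fn$ have absolute value $1$.

We fix a special maximal compact subgroup $K\subset G(F)$ in good position relative to $M$, and put $K_M=K\cap M(F)$.

\subsection{Results from the literature}\label{quoted}

Besides the Weyl integration formula and parabolic descent of orbital integrals, we use the following.

\begin{enumerate}[(P1)]
\item \cite[\S\S4, 5]{HW} The roots of a maximal $(\iota,F)$-split torus $A_0$ form a root system, whose Weyl group is induced by the normalizer of $A_0$ in $G(F)$. The minimal $\iota$-split parabolic subgroups $P_0$ are those defined by the chambers of such tori. The pairs $(P_0,A_0)$ are all conjugate under $G(F)$.

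\item \cite[Theorem 1.1]{BO} We have $M(F)=\bigcup_iM^\iota(F)A_i(F)\Omega$, for a compact set $\Omega$ and finitely many maximal $(\iota,F)$-split tori $A_i\subset M$.

\item \cite[Proposition 18.3]{Kot} If $T\subset M$ is a torus, $\inf_{a\in T(F)}\sigma(am)\ll\sigma_{T\backslash M}(Tm)$ for $m\in M(F)$.

\item \cite[II.1.1, II.1.3, II.1.5, II.4.5]{Wal} On a split torus, $\Xi(a)\gg\prod\max(1,|\lambda|)^{-1/2}$, where $\lambda$ runs over the eigenvalues of $\Ad_a$. For compact $\Omega\subset\tG(F)$, $\int_\Omega\Xi(g^{-1}\gamma g)d\gamma\ll\Xi(g)^2$. The function $\Xi^2\sigma^{-d}$ is integrable for large $d$. Given $d$, the normalized constant terms of $\Xi\sigma^{-d'}$ are $O(\Xi\sigma^{-d})$ for large $d'$. (The twisted versions follow by translation.)

\item Let $O_t(\phi)=\int_{G_t(F)\backslash G(F)}\phi(g^{-1}tg)dg$, and let $t$ run over the regular elements of a compact subset of a twisted maximal torus. For $\phi\in C_c^\infty(\tG(F))$, the function $D^{\tG}(t)^{1/2}O_t(\phi)$ is locally constant and bounded \cite[Chap.~1, 4.2]{MW}. For $\phi$ biinvariant under a fixed compact-open subgroup, these functions span a finite-dimensional space \cite[Chap.~2, th\'eor\`eme 2.1]{MW}. The last statement, Howe's conjecture, is needed only for Schwartz functions.

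\item \cite{Bri}, \cite[\S2]{BBDKV} Let $\ell_i$ be rational linear forms on $\mathbb R^n$, and consider a family of polytopes $\{\ell_i\leq b_i\text{ for all }i\}$. Suppose that exactly $n$ inequalities are equalities at each vertex, and that the resulting collection of index sets is constant in the family. Then the number of integer points is given by a quasi-polynomial of degree at most $n$ in the real parameter $b$.
\end{enumerate}

By the last part of (P4), $(G,H)$ is tempered if $(M,H_0)$ is.

\section{Truncation}\label{sec truncation}

\subsection{The space $\CA_{\tX,K}$}

Let $\CP_0$ be the set of minimal $\iota$-split parabolic subgroups contained in $\oP$. (This is the orientation used in the proofs of \cite[\S6]{BW}.) Let $P_0\in\CP_0$, with torus $A_0$ and Levi subgroup $M_0=Z_G(A_0)\subset M$. Central directions play no role, so we set $\CA_0=X_*(A_0/A_0\cap Z_G)\otimes\mathbb R$, and we identify $\CA_0$ with its dual by the Killing form. Let $\Delta_0$ be the set of simple roots and $(\varpi_\alpha)$ the dual basis. For $\mu\in\CA_0$, let $Q(\mu)$ be the $\iota$-split parabolic subgroup whose roots are those with $(\alpha,\mu)\geq0$. The Harish-Chandra map $H_{\oP_0}:G(F)\to\CA_0$ is defined by
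$$(\lambda,H_{\oP_0}(\bar um_0k))=\log|\lambda(m_0)|,$$
where $\bar um_0k$ is an Iwasawa decomposition for $\oP_0$, and $\lambda$ runs over the characters of $M_0/Z_G$ inverted by $\iota$.

Any other pair $(P_0',A_0')$ with $P_0'\in\CP_0$ is the conjugate of $(P_0,A_0)$ by some $\gamma\in M(F)$, and $\iota(\gamma)^{-1}\gamma\in M_0(F)$. We use $\Ad_\gamma$ to identify their simple roots. The affine space $\CA_{X,K}$ consists of the families $(Y_{P_0})_{P_0\in\CP_0}$, $Y_{P_0}\in\CA_0$, such that
\begin{equation}\label{transition}
Y_{P_0'}=\Ad_\gamma Y_{P_0}+H_{\oP_0'}(\gamma)-\tfrac12H_{\oP_0'}(\gamma\iota(\gamma)^{-1}).
\end{equation}
The consistency of these relations will follow from the proof of Proposition \ref{prop HX}.

Since $\tH_0(F)$ permutes $\CP_0$, some element of $\tM(F)$ normalizes $(P_0,A_0)$. It induces an isometry $\theta$ of $\CA_0$ that permutes $\Delta_0$. The averages of the $\theta$-orbits in $\Delta_0$ form an obtuse basis $\tD_0$ of $\CA_0^\theta$. The dual basis, again written $(\varpi_\alpha)$, consists of the sums of the fundamental weights over the orbits. We put $\CA_{\tX,K}=\CA_{X,K}/(1-\theta)\CA_0$. For $Y$ in this space, we view $Y_{P_0}$ in $\CA_0^\theta$ and set, for one fixed $P_0$,
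$$d(Y)=\min_{\alpha\in\tD_0}(\alpha,Y_{P_0}),\qquad N(Y)=\max_{\alpha\in\tD_0}|(\alpha,Y_{P_0})|.$$
Another choice of $P_0$ changes these by $O(1)$.

For $I\subset\tD_0$, let $\pr_I$ be the orthogonal projection onto the span of the $\varpi_\alpha$, $\alpha\in I$. The inverse Gram matrix of an obtuse basis has nonnegative entries. Hence, for $\nu\in\CA_0^\theta$,
\begin{equation}\label{obtuse}
(\alpha,\nu)\geq0\text{ for all }\alpha\in\tD_0\setminus I\quad\Longrightarrow\quad\nu-\pr_I\nu\in\sum_{\alpha\in\tD_0\setminus I}\mathbb R_{\geq0}\,\alpha.
\end{equation}
In particular $(\alpha,\pr_I\nu)\geq(\alpha,\nu)$ for $\nu$ dominant and $\alpha\in I$. Taking $\nu\in-I$ shows that the basis $\pr_I(I)$ is obtuse.

\subsection{The map $H_X$}

Let $A_{P_0}^+$ be the set of $a\in A_0(F)$ with $|\alpha(a)|\geq1$ for all roots $\alpha$ of $P_0\cap M$. Given a map
$$H_X:A_{\tG}(F)M^\iota(F)N(F)\backslash G(F)/K\to\CA_{X,K},$$
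we put $e_\alpha(g)=(\varpi_\alpha,H_X(g)_{P_0}-H_{\oP_0}(g))$.

\begin{defn}\label{def admissible}
The map $H_X$ is \emph{admissible} if, for each $P_0\in\CP_0$, $\alpha\in\Delta_0$ and $x\in M(F)$, the function $a\in A_{P_0}^+\mapsto e_\alpha(ax)$ is bounded, and vanishes when $|\alpha(a)|$ is large. The associated truncation $\kappa_Y$ is the characteristic function of
$$\{g\in G(F)\mid(\varpi_\alpha,H_X(g)_{P_0}-Y_{P_0})\leq0\text{ for all }\alpha\in\tD_0\}.$$
\end{defn}

This set does not depend on $P_0$. We prove Theorem \ref{main} for every admissible map. By Remark \ref{rmk HX}, this covers every choice allowed in \cite{BW}.

\begin{prop}\label{prop HX}
Admissible maps exist. If $H_X$ is admissible and $P_0\in\CP_0$, there is $C>0$ such that, for all $\alpha\in\Delta_0$, $a\in A_{P_0}^+$ and $x\in G(F)$,
\begin{equation}\label{uniform}
|e_\alpha(ax)|\leq C\sigma(x),\qquad\text{and}\qquad e_\alpha(ax)=0\ \text{ if }\ \log|\alpha(a)|\geq C\sigma(x).
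\end{equation}
\end{prop}

\begin{proof}
We first construct a map $H^0_X$ satisfying \eqref{uniform}. As $G(F)=N(F)M(F)K$, it suffices to work on $M(F)$. Fix $\alpha$, and let $\Fv$ be the Lie algebra of the unipotent radical of $Q(\varpi_\alpha)$. The group $M_0$ acts on the line $\det\Fv\subset\bigwedge^{\dim\Fv}\Fg$ by a character $\lambda$. It is inverted by $\iota$ and is a positive multiple of $\varpi_\alpha$.

Let $(\rho,V)$ be the $M$-module generated by this line. It is generated by the line under $\iota(\Fv)\cap\Fm$. So its other weights are obtained by subtracting from $\lambda$ positive roots of $M$ that involve $\alpha$. Let $p\in\mathrm{End}(V)$ be the projection onto the line along the other weight spaces.

Let $M$ act on $\mathrm{End}(V)$ on the right by $E\cdot m=\rho(\iota(m))^{-1}E\rho(m)$, and choose a $K_M$-invariant ultrametric norm. The identity $1$ is fixed by $M^\iota$. The vector $p$ is fixed by the unipotent radical of $\oP_0\cap M$, and $M_0$ acts on it by $\lambda^2$. Therefore
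\begin{equation}\label{norm p}
\log\|p\cdot m\|=\log\|p\|+2(\lambda,H_{\oP_0}(m)).
\end{equation}
We define $H_X^0$ by requiring, for each $\alpha$, that
\begin{equation}\label{norm 1}
\log\|1\cdot m\|=\log\|p\|+2(\lambda,H^0_X(m)_{P_0}).
\end{equation}
Conjugating $(P_0,A_0)$ by $\gamma$ leaves $V$ unchanged and replaces $p$ by $p'=\rho(\gamma)p\rho(\gamma)^{-1}$. We have $p'\cdot\gamma=\lambda(\iota(\gamma)^{-1}\gamma)p$. Inserting this in \eqref{norm p} for $p'$ shows that $H^0_X(m)$ satisfies \eqref{transition}. The required invariance properties are clear.

For $H_X^0$, the number $e_\alpha(ax)$ is a fixed multiple of $\log\|1\cdot ax\|-\log\|p\cdot ax\|$. We have $1\cdot a=\rho(a)^2$, and $x$ changes norms by a factor $q^{O(\sigma(x))}$. So both logarithms are $2\log|\lambda(a)|+O(\sigma(x))$, whereas
$$\log\|(1-p)\cdot ax\|\leq2\log|\lambda(a)|-2\log|\alpha(a)|+O(\sigma(x)).$$
The ultrametric inequality now gives \eqref{uniform}. In particular $H^0_X$ is admissible.

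Let $H_X$ be any admissible map. By (P2), $G(F)$ is a finite union of sets of the form $M^\iota(F)N(F)A_{P_0'}^+x'K$ with $x'\in M(F)$. Apply Definition \ref{def admissible} to $H_X$ and $H_X^0$ on each of them. We find that $(\varpi_\alpha,H_X(g)_{P_0}-H^0_X(g)_{P_0})$ is bounded on $G(F)$, and vanishes when $(\alpha,H^0_X(g)_{P_0})$ is large. Since $(\alpha,H^0_X(ax)_{P_0})=\log|\alpha(a)|+O(\sigma(x))$, property \eqref{uniform} passes from $H_X^0$ to $H_X$.
\end{proof}

\begin{rmk}\label{rmk HX}
In \cite[\S6.2]{BW}, $H_X$ is any map subject to the conditions listed in \cite[Proposition 3.11]{BW}. Let $Q\supset P_0\cap M$ be an $\iota$-split parabolic subgroup of $M$ and $L=Q\cap\overline Q$. The first two conditions concern the points of $L(F)$ near infinity in the direction of $Q$. They say that there $e_\alpha=0$ if $\alpha$ is not a root of $L$, and that every $e_\alpha$ is invariant under the dominant part of the split center of $L$.

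Write $x=\bar ulk$ in the Iwasawa decomposition for $\overline Q$. When $a\in A_{P_0}^+$ is far in the direction of $Q$, the element $a\bar ua^{-1}$ is close to $1$. It therefore lies in $M^\iota(F)j$, with $j\in(P_0\cap M)(F)$ close to $1$. Then $a^{-1}ja$ is also close to $1$, so $ax\in M^\iota(F)alK_M$ and $e_\alpha(ax)=e_\alpha(al)$. Thus the first condition gives the vanishing in Definition \ref{def admissible}. The second, applied to all $Q$, shows that $e_\alpha(ax)$ takes finitely many values. So these maps are admissible.
\end{rmk}

\section{The weights}\label{sec weights}

\subsection{A fan and a polyhedron}

The measure on $\Gamma(\tH_0)$ is the one in the Weyl integration formula. It is a finite sum of images of Haar measures on sets $\tS(F)$, where $\tS=St_0$, $t_0\in\tH_{0,\rs}(F)$ and $S=H_{0,t_0}$. We fix one such $\tS$.

Let $G_{\tS}$, $T$ and $U$ be the connected centralizers of $\tS$ in $G$, $M$ and $N$. Let $\tS'\subset\tS$ be the dense open set of $t$ with $G_t=G_{\tS}$. By coregularity $T$ is a torus. So $(T^\iota)^0=S$, and $B=TU$ is a Borel subgroup of $G_{\tS}$. Let $\Fn'$ be the $\tS$-stable complement of $\Fu$ in $\Fn$. Since $\tS$ fixes $\ell$, we have $\ell(\Fn')=0$.

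Let $A$ be the maximal $(\iota,F)$-split subtorus of $T$. Fix a maximal $(\iota,F)$-split torus $A_0\supset A$ of $M$. In this section we use only the finitely many $P_0\in\CP_0$ with torus $A_0$. Let $\CA\subset\CA_0$ be the subspace defined by $A$. It contains the sum $\rho_N$ of the roots in $\Fn$, so $Z_G(A)\subset M$. There is a unique continuous homomorphism
$$H_T:\oT:=A_{\tG}(F)S(F)\backslash T(F)\to\CA$$
that agrees with the maps $H_{\oP_0}$ on $A(F)$. Its kernel is compact and its image is a lattice $\Lambda_T$.

Let $\Delta_U$ be the set of simple relative roots of $B$. They are trivial on the split part of $S$, so they give linearly independent forms on $\CA$. We put
$$\CA^+=\{\mu\in\CA\mid\beta(\mu)\leq0\text{ for all }\beta\in\Delta_U\}.$$
As $G_{\tS}$ is quasi-split, $(U/[U,U])(F)$ is a product of finite extensions $F_\beta$ of $F$, indexed by $\Delta_U$. An element $a\in T(F)$ acts on $F_\beta$ by a scalar of absolute value $q^{\beta(H_T(a))}$, and the map $T(F)\to\prod F_\beta^\times$ is open. We write $u_\beta$ for the components of $u\in U(F)$. Then $\xi(u)=\prod\psi_\beta(u_\beta)$ for some characters $\psi_\beta$.

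\begin{lem}\label{lem fan}
\begin{enumerate}[(i)]
\item If $P\neq G$, every $\psi_\beta$ is nontrivial and $\Delta_U$ is a basis of $\CA^*$.
\item Let $\Sigma$ be the fan cut out on $\CA^+$ by the root hyperplanes. For each closed cone $\tau\in\Sigma$, there are $P_0\in\CP_0$ and $I\subset\tD_0$ such that $\tau$ is generated by the $\varpi_\alpha$, $\alpha\in I$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A subtorus of $A$ killed by all the $\beta$ with $\psi_\beta\neq1$ fixes $\ell$. It then lies in $H_0$, so it is trivial. Hence these $\beta$ already span $\CA^*$.

(ii) We may assume that $\tau$ is maximal. Let $\mu$ be an interior point, so that $Q=Q(\mu)$ has Levi subgroup $L=Z_G(A)$. The weights of $A$ occurring in $\ell$ lie in $-\Delta_U$, so they are nonnegative on $\mu$. As $Q$ is $\iota$-split, $\Fm=(\mathfrak q\cap\Fm)+\Fh_0$, and therefore
$$(\Fn/[\Fn,\Fn])^*=\Fm\,\ell=(\mathfrak q\cap\Fm)\,\ell.$$
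It follows that all roots in $\Fn$ are nonpositive on $\mu$. They do not vanish on $\mu$, because $L\subset M$. Thus $Q\subset\oP$.

Choose $P_0\subset Q$. An element $t\in\tS'(F)$ normalizes $Q$ and $L$, so $\theta$ is induced by an element of $L(F)t$. The $\theta$-fixed vectors orthogonal to the roots of $L$ therefore come from an $(\iota,F)$-split torus commuting with $t$, and they form exactly the space $\CA$. The cone $\tau$ is the set of dominant vectors in this space.
\end{proof}

For $Y\in\CA_{\tX,K}$, $x\in G(F)$ and $\nu\in\CA^+$, choose $P_0\subset Q(\nu)$ and set
$$y(\nu)=(\nu,Y_{P_0}-H_{\oP_0}(x)).$$
This does not depend on $P_0$. Indeed, $(\nu,H_{\oP_0}(\cdot))$ is a Harish-Chandra function for $\iota(Q(\nu))$. Moreover, two choices of $P_0$ are conjugate by an element $\gamma$ of the Levi subgroup of $Q(\nu)$, and for such $\gamma$ the last two terms of \eqref{transition} cancel when paired with $\nu$. The function $y$ is linear on each cone of $\Sigma$. We define the polyhedron
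$$\Pi_Y(x)=\{\mu\in\CA\mid(\nu,\mu)\leq y(\nu)\text{ for all }\nu\in\CA^+\}.$$
It suffices to impose these inequalities on the rays of $\Sigma$. For $n\in N(F)$ and $a\in T(F)$ we have
\begin{equation}\label{translate}
\Pi_Y(nax)=\Pi_Y(x)-H_T(a).
\end{equation}

\subsection{Comparison with the truncation}

From now on, $\delta>0$ denotes a sufficiently small constant.

\begin{prop}\label{prop comparison}
Let $\tau$, $P_0$ and $I$ be as in Lemma \ref{lem fan}. Let $a\in A(F)$ with $\mu=H_T(a)\in\tau$. If $\sigma(x)\leq\delta d(Y)$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\kappa_Y(ax)=1$;
\item $(\varpi_\alpha,\mu+H_{\oP_0}(x)-Y_{P_0})\leq0$ for all $\alpha\in I$;
\item $\mu\in\Pi_Y(x)$.
\end{enumerate}
For arbitrary $x$ and $Y$, each of them implies $\|\mu\|\ll N(Y)+\sigma(x)$.
\end{prop}

\begin{proof}
Write $s=\sigma(x)$ and $d=d(Y)$. Condition (a) reads
\begin{equation}\label{cond a}
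(\varpi_\alpha,\mu+H_{\oP_0}(x)-Y_{P_0})+e_\alpha(ax)\leq0\qquad(\alpha\in\tD_0).
\end{equation}
Since $\mu$ is $\theta$-fixed, summing over orbits shows that \eqref{uniform} holds for $\alpha\in\tD_0$. So each of the three conditions implies
\begin{equation}\label{coarse}
(\varpi_\alpha,\mu)\leq(\varpi_\alpha,Y_{P_0})+O(s)\qquad(\alpha\in I).
\end{equation}
As $\mu$ is a nonnegative combination of these $\varpi_\alpha$, we get $\|\mu\|^2\ll\|\mu\|(N(Y)+s)$. This is the last assertion.

Now assume $s\leq\delta d$ and \eqref{coarse}. Then $Y_{P_0}$ is dominant. For any fixed dominant $\nu\in\CA_0^\theta$, \eqref{obtuse} gives $\pr_I\nu\in\tau$ and
$$(\nu,\mu)=(\pr_I\nu,\mu)\leq(\pr_I\nu,Y_{P_0})+O(s)\leq(\nu,Y_{P_0})+O(s).$$
Take $\nu=\varpi_\alpha-c\alpha$, which is dominant for small $c>0$. We obtain
\begin{equation}\label{key}
(\varpi_\alpha-c\alpha,\mu)\leq(\varpi_\alpha,Y_{P_0})-cd+O(s)\qquad(\alpha\in\tD_0).
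\end{equation}

If $(\alpha,\mu)\leq d/2$, then \eqref{key} shows that the inequality indexed by $\alpha$ in \eqref{cond a} holds, with or without the term $e_\alpha(ax)$. If $(\alpha,\mu)>d/2$, then $\alpha\in I$ and $e_\alpha(ax)=0$. Hence (a) and (b) are equivalent.

Clearly (c) implies (b). Conversely, a ray of $\Sigma$ is generated by $w\varpi_\alpha$, for some $\alpha\in\tD_0$ and some $w$ in the Weyl group. By \eqref{transition}, $y(w\varpi_\alpha)=(\varpi_\alpha,Y_{P_0})+O(s)$. Suppose that the ray is not contained in $\tau$. We claim that, for small $c$,
$$(w\varpi_\alpha,\mu)\leq(\varpi_\alpha-c\alpha,\mu).$$
Indeed, $\varpi_\alpha-w\varpi_\alpha$ is a nonnegative combination of $\Delta_0$. This suffices if $\alpha\notin I$, since then $(\alpha,\mu)=0$. If $\alpha\in I$, then $w\varpi_\alpha\neq\varpi_\alpha$, and the coefficients of the roots in the orbit defining $\alpha$ add up to $(\varpi_\alpha,\varpi_\alpha-w\varpi_\alpha)>0$. This proves the claim. By \eqref{key}, the inequality attached to such a ray holds automatically. So (b) implies (c).
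\end{proof}

\begin{cor}\label{cor comparison}
Fix $C>0$. Let $a\in T(F)$, $x\in G(F)$ and $R\geq\sigma(x)$ satisfy $\beta(H_T(a))\leq CR$ for all $\beta\in\Delta_U$. Each of the conditions $\kappa_Y(ax)=1$ and $H_T(a)\in\Pi_Y(x)$ implies $\|H_T(a)\|\ll N(Y)+R$. They are equivalent if $R\leq\delta d(Y)$, with $\delta$ depending on $C$.
\end{cor}

\begin{proof}
Modulo $A_{\tG}(F)S(F)$ we can write $a=a'b$, with $a'\in A(F)$, $H_T(a')\in\CA^+$ and $\sigma(b)\ll R$. Apply the proposition to $(a',bx)$ and use \eqref{translate}.
\end{proof}

\subsection{The weight $v_Y(x,u)$}

Let $u\in U(F)$ be regular, meaning that no $u_\beta$ is zero. Put
$$R(x,u)=\sigma(x)+\sigma(u)+\sum_{\beta\in\Delta_U}\log^+|u_\beta|^{-1}$$
and define, for $\mu\in\Lambda_T$,
$$c_u(\mu)=\int_{\{a\in\oT\,\mid\,H_T(a)=\mu\}}\xi(aua^{-1})\,da,\qquad\widetilde v_Y(x,u)=\sum_{\mu\in\Lambda_T\cap\Pi_Y(x)}c_u(\mu).$$
The $\psi_\beta$ are nontrivial and $\ker H_T$ has open image in $\prod F_\beta^\times$. So there is a constant $C$ such that
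\begin{equation}\label{vanishing}
c_u(\mu)=0\quad\text{if }\beta(\mu)+\log|u_\beta|>C\text{ for some }\beta.
\end{equation}
By Corollary \ref{cor comparison}, it follows that
\begin{equation}\label{crude}
\sum_{\mu\in\Lambda_T\cap\Pi_Y(x)}|c_u(\mu)|\ll(N(Y)+R(x,u))^r.
\end{equation}

\begin{prop}\label{prop weight}
There is a unique quasi-polynomial $Y\mapsto v_Y(x,u)$ equal to $\widetilde v_Y(x,u)$ whenever $R(x,u)\leq\delta d(Y)$. It has degree at most $r$ and a period lattice independent of $(x,u)$. Moreover, $|v_Y(x,u)|\ll(N(Y)+R(x,u))^r$ for all $Y$, $x$ and $u$.
\end{prop}

\begin{proof}
\emph{Step 1: removing the character.} We claim that, for some lattice $\Lambda\subset H_T(A(F))$,
\begin{equation}\label{orthants}
c_u(\mu)=\sum_{\lambda\in\Lambda\cap\CA^+}b_u(\mu-\lambda),
\end{equation}
where $b_u=O(1)$ is supported on $O(1)$ points of $\Lambda_T$, all of norm $O(R(1,u))$.

If $P=G$, then $c_u$ is constant and $\CA^+=\CA$. We take $\Lambda=H_T(A(F))$, and we let $b_u$ be the restriction of $c_u$ to a set of representatives of $\Lambda_T/\Lambda$.

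If $P\neq G$, choose $z_\beta\in A(F)$ acting by a positive power of $\pi$ on $F_\beta$ and trivially on the other factors. Let $\Lambda$ be the lattice with basis $\mu_\beta=H_T(z_\beta)$. Then $\Lambda\cap\CA^+=\sum\mathbb Z_{\geq0}\,\mu_\beta$. Put
$$b_u(\mu)=\sum_{E\subset\Delta_U}(-1)^{|E|}c_u\Big(\mu-\sum_{\beta\in E}\mu_\beta\Big).$$
By \eqref{vanishing}, the sum in \eqref{orthants} is finite and telescopes to $c_u(\mu)$. Also $b_u(\mu)=0$ if some $\beta(\mu)+\log|u_\beta|$ exceeds $C$. If this number is very negative, the factor $\psi_\beta$ equals $1$ in all the integrals involved, and the terms cancel in pairs under $a\mapsto z_\beta a$. So $b_u$ is supported where $\beta(\mu)=-\log|u_\beta|+O(1)$ for all $\beta$. This proves the claim.

Choose $a_\mu\in T(F)$ with $H_T(a_\mu)=\mu$ and $\sigma(a_\mu)\ll1+\|\mu\|$. By \eqref{translate} and \eqref{orthants},
\begin{equation}\label{count}
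\widetilde v_Y(x,u)=\sum_\mu b_u(\mu)\,\#\big(\Lambda\cap\CA^+\cap\Pi_Y(a_\mu x)\big).
\end{equation}

\emph{Step 2: counting.} By inclusion-exclusion, $\mathbf 1_{\CA^+}=\sum_{\tau\in\Sigma}\epsilon_\tau\mathbf 1_\tau$ with $\epsilon_\tau\in\mathbb Z$. Let $\tau$, $P_0$, $I$ be as in Lemma \ref{lem fan}, and let $\sigma(x)\leq\delta d(Y)$. By \eqref{obtuse}, the point
$$X=X_\tau(Y,x)=\pr_I(Y_{P_0}-H_{\oP_0}(x))$$
lies in the relative interior of $\tau$. By Proposition \ref{prop comparison}, $\Lambda\cap\tau\cap\Pi_Y(x)$ is the set of points of $\Lambda$ in the polytope
$$\{\mu\in\mathrm{span}(\tau)\mid(\alpha,\mu)\geq0\text{ and }(\varpi_\alpha,\mu-X)\leq0\text{ for all }\alpha\in I\}.$$

The two inequalities indexed by $\alpha$ are never both equalities. For if the second is one, $X-\mu$ is a nonnegative combination of $\pr_I(I\setminus\{\alpha\})$, so $(\alpha,\mu)\geq(\alpha,X)>0$. Hence exactly one inequality of each pair is an equality at a vertex. Moving along an edge exchanges the members of one pair, so all $2^{|I|}$ choices occur. By (P6), the number of lattice points is a quasi-polynomial $n_\tau(X)$ of degree at most $r$. In view of \eqref{count}, the function
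$$v_Y(x,u)=\sum_\mu b_u(\mu)\sum_{\tau\in\Sigma}\epsilon_\tau\,n_\tau(X_\tau(Y,a_\mu x))$$
has all the required properties.
\end{proof}

By \eqref{translate}, $\widetilde v_Y$ is invariant under $(x,u)\mapsto(bx,bub^{-1})$ for $b\in B(F)$. By uniqueness, so is $v_Y$. The inner integral in \eqref{def J} therefore transforms by the modular character $\delta_B$, as it must.

\begin{rmk}
In \cite[\S6.3]{BW}, the weight is defined in the same way, with the characteristic function of $\Pi_Y(x)$ written as $\sum(-1)^{\dim\tau}$. The sum is over the $\tau\in\Sigma$ such that $(\nu,\mu)>y(\nu)$ on all rays of $\tau$. Here is the usual argument that the two agree when $\sigma(x)\leq\delta d(Y)$. If $\mu\in\Pi_Y(x)$, only $\tau=0$ occurs. Otherwise, note that $y$ is convex across each wall, since its gradient on a maximal cone lies inside that cone. So $\{\nu\in\CA^+\mid(\nu,\mu)>y(\nu)\}$ is convex and nonempty. It retracts by deformation onto the simplicial complex formed by the nonzero cones in the sum. This complex thus has Euler characteristic $1$, and the sum is $0$.
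\end{rmk}

\section{Some estimates}\label{sec estimates}

We keep $\tS$ fixed and let $f$ be as in Theorem \ref{main}. Let $\sigma'(t)=\sigma(t)+\log^+D^{\tG}(t)^{-1}$, a log-norm on $\tS'$, and put
$$\Phi_d(t,x)=\sigma'(t)^d\int_{U(F)}(|f|\sigma^d)(x^{-1}tux)\,du.$$

\subsection{Good representatives}

Grade $\Fn$ by $\rho_N$. For $t\in\tS'$, the map $U\times\Fn'\to N$, $(u,V)\mapsto t^{-1}e^{-V}tue^V$, is triangular in exponential coordinates. Its diagonal blocks are $1$ on $\Fu$ and $1-\Ad_t^{-1}$ on $\Fn'$. So it defines an isomorphism of varieties $\tS'\times U\times\Fn'\simeq\tS'\times N$, and its Jacobian gives
\begin{equation}\label{jacobian}
D^{\tH_0}(t)\int_{N(F)}\varphi(tn)\,dn=D^{\tH}(t)\int_{U(F)\backslash N(F)}\int_{U(F)}\varphi(n^{-1}tun)\,du\,dn.
\end{equation}
The morphisms $T\tS\to\tM/\!/M$ and $(T\tS\cap\tM_{\rs})\times T\backslash M\to\tM_{\rs}$ are finite. With (P3), this gives, for $m\in M(F)$ and regular $t\in(T\tS)(F)$,
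\begin{equation}\label{descent}
\sigma(t)\ll\sigma(m^{-1}tm),\qquad\inf_{a\in T(F)}\sigma(am)\ll\sigma(m^{-1}tm)+\log^+D^{\tM}(t)^{-1}.
\end{equation}
Finally, let $J$ be a compact-open subgroup under which $f$ is right invariant. Then $u\mapsto f(x^{-1}tux)$ is right invariant under $U_x=U(F)\cap J\cap xJx^{-1}$, and
\begin{equation}\label{ball}
\text{the image of }U_x\text{ in }\textstyle\prod F_\beta\text{ contains a ball of radius }q^{-O(\sigma(x))}.
\end{equation}

\begin{lem}\label{lem representative}
Let $x\in G(F)$ minimize $\sigma$ on $B(F)x$ up to a factor $2$. For each $d\geq0$ we have, uniformly in such $x$ and in $t\in\tS'(F)$,
$$\int_{U(F)}|f(x^{-1}tux)|R(x,u)^d\,du\ll\Phi_d(t,x).$$
\end{lem}

\begin{proof}
By \eqref{ball}, the mean of $(\log^+|u_\beta|^{-1})^d$ over any coset of $U_x$ is $O(\sigma(x)^d)$. So it suffices to show that $\sigma(x)+\sigma(u)\ll s$, where $s=\sigma(\gamma)+\sigma'(t)$ and $\gamma=x^{-1}tux$.

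Write $x=nmk$. The Levi component of $k\gamma k^{-1}\in\tP(F)$ is $m^{-1}tm$. By \eqref{descent}, there is $b\in B(F)$ with $bx=e^Vm'k$, where $V\in\Fn'(F)$, $m'\in M(F)$ and $\sigma(m')\ll s$. Then $e^{-V}t(bub^{-1})e^V=m'k\gamma(m'k)^{-1}$ has log-norm $O(s)$. By the above isomorphism, so has $V$. Hence $\sigma(x)\ll\sigma(bx)\ll s$, and $u=t^{-1}x\gamma x^{-1}$ satisfies the same bound.
\end{proof}

\subsection{Convergence}

Here $O_t$ denotes orbital integrals on $\tM(F)$. The next lemma is needed only for Schwartz functions. Its first step is Clozel's argument \cite{Clo}, as adapted in \cite[Proposition 2.3]{BW}. Its second step is a variant of \cite[Lemma 3.6]{BW}.

\begin{lem}\label{lem tempered}
If $(G,H)$ is tempered and $d$ is large, $D^{\tH_0}(t)O_t(\Xi\sigma^{-d})$ is bounded on $\tS'(F)$.
\end{lem}

\begin{proof}
\emph{Step 1: $D^{\tM}(t)^{1/2}O_t(\Xi\sigma^{-d})$ is bounded for regular $t\in(T\tS)(F)$.} By parabolic descent and (P4), we may assume that $T(F)/A_{\tM}(F)$ is compact. Replace $\sigma$ by its infimum $\bar\sigma$ over cosets of $A_{\tM}(F)$. We may then restrict $t$ to a compact-open set.

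Let $\Omega$ be a compact-open set of conjugates of regular elements of $(T\tS)(F)$. By \eqref{descent}, $\bar\sigma(m)\ll\bar\sigma(m^{-1}\gamma m)$ for $\gamma\in\Omega$. So (P4) gives
$$\int_\Omega O_\gamma(\Xi\bar\sigma^{-d})\,d\gamma\ll\int_{A_{\tM}(F)\backslash M(F)}\Xi(m)^2\bar\sigma(m)^{-d}\,dm<\infty.$$
Thus $O_t(\Xi\bar\sigma^{-d})$ is finite for a dense set of $t$. Write $\Xi\bar\sigma^{-d}$ as an increasing limit of compactly supported functions $\phi_n\geq0$ of fixed level. By (P5), the functions $D^{\tM}(t)^{1/2}O_t(\phi_n)$ lie in a finite-dimensional space of bounded continuous functions. The evaluations at the points of a dense set span the dual of this space. So the sequence is uniformly bounded, and so is its limit.

\emph{Step 2: $(D^{\tH_0})^2/D^{\tM}$ is bounded.} Let $E_V(t)=\prod\max(1,|\lambda|)$, where $\lambda$ runs over the eigenvalues of $\Ad_t$ on $V$. Then
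$$D^{\tH_0}(t)^2/D^{\tM}(t)=D_1(t)\,E_{\Fh_0}(t)^2/E_{\Fm}(t),$$
where $D_1$ is the quotient on the left with only the eigenvalues of absolute value $1$ retained.

Let $S_c$ be the maximal compact subgroup of $S(F)$, and let $\Lambda_S$ be the group of values at $\pi$ of the $F$-rational cocharacters of $S$. The set $\tS(F)/S_c\Lambda_S$ is finite, and the eigenvalues of any $a\in\Lambda_S$ are powers of $\pi$. Hence $D_1(ta)=D_1(t)$ whenever the same eigenvalues have absolute value $1$ at $t$ and at $ta$. So $D_1$ takes all its values on finitely many cosets of $S_c$, where it is bounded by coregularity.

It remains to bound $E_{\Fh_0}^2/E_{\Fm}=E_{\Fh}^2/E_{\Fg}$ on $\Lambda_S$. Let $a\in\Lambda_S$ and let $J_H\subset H(F)$ be a compact-open subgroup. The set $J_Ha^nJ_H$ has volume $\gg E_{\Fh}(a)^n$. On this set $\Xi\gg E_{\Fg}(a)^{-n/2}$ and $\sigma\ll n$. By temperedness, $(E_{\Fh}(a)^2/E_{\Fg}(a))^n$ grows at most polynomially in $n$. Therefore $E_{\Fh}(a)^2\leq E_{\Fg}(a)$.
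\end{proof}

\begin{prop}\label{prop moments}
For every $d\geq0$,
$$\int_{\tS(F)}D^{\tH}(t)\int_{B(F)\backslash G(F)}\Phi_d(t,x)\,dx\,dt<\infty.$$
\end{prop}

\begin{proof}
Let $\phi(\gamma)=\delta_{\tP}(\gamma)^{1/2}\int_K\int_{N(F)}(|f|\sigma^d)(k^{-1}\gamma nk)\,dn\,dk$ for $\gamma\in\tM(F)$. By the Iwasawa decomposition and \eqref{jacobian}, the integral is a constant multiple of
$$\int_{\tS(F)}\sigma'(t)^dD^{\tH_0}(t)O_t(\phi)\,dt.$$
We have $D^{\tH_0}(t)O_t(\phi)\ll\sigma(t)^{-e}$ for every $e$. For compactly supported $f$, this follows from \eqref{descent}, (P5) and coregularity. For Schwartz $f$, it follows from \eqref{descent}, (P4) and Lemma \ref{lem tempered}.

Each eigenvalue $\lambda(t)$ on $\Fg/\Fg_{\tS}$ is either a constant other than $1$, or a constant times a nontrivial character of $S$. So the subset of a coset of $S_c$ where $|1-\lambda(t)|<\eta$ has volume $O(\eta)$, uniformly in the coset. Hence the mean of $(\sigma')^d$ over $tS_c$ is $O(\sigma(t)^d)$. Since $\sigma^{d-e}$ is integrable on $\tS(F)$ for large $e$, the proposition follows.
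\end{proof}

\section{The geometric expansion}\label{sec proof}

\subsection{Unfolding}

For $t\in\tS'(F)$, $x\in G(F)$ and $a\in\oT$, put
$$W_{t,x}(a)=\int_{U(F)}f(x^{-1}tux)\xi(aua^{-1})\,du.$$
The integral defining $I(f,x)$ converges absolutely. The Weyl integration formula for $\tH_0$ and \eqref{jacobian} turn it into
$$I(f,x)=\int_{\Gamma(\tH_0)}D^{\tH}(t)\chi(t)\int_{S(F)U(F)\backslash H(F)}W_{t,hx}(1)\,dh\,dt.$$
We have $W_{t,ax}(1)=\delta_B(a)W_{t,x}(1\cdot a)$. Integration in stages therefore gives
\begin{equation}\label{unfolded}
I_Y(f)=\int_{\Gamma(\tH_0)}D^{\tH}(t)\chi(t)\int_{B(F)\backslash G(F)}\int_{\oT}\kappa_Y(ax)W_{t,x}(a)\,da\,dx\,dt.
\end{equation}
By Fubini's theorem, this identity and the absolute convergence of $I_Y(f)$ hold as soon as the right-hand side converges with $|W_{t,x}|$ in place of $\chi W_{t,x}$.

\subsection{The proof of Theorem \ref{main}}

We claim that, for each $\tS$ and almost all $(t,x)$,
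\begin{equation}\label{final 1}
\int_{\oT}\kappa_Y(ax)|W_{t,x}(a)|\,da+\int_{U(F)}|f(x^{-1}tux)v_Y(x,u)|\,du\ll(1+N(Y))^r\,\Phi_r(t,x),
\end{equation}
and that, for $d(Y)\geq0$,
\begin{equation}\label{final 2}
\left|\int_{\oT}\kappa_Y(ax)W_{t,x}(a)\,da-\int_{U(F)}f(x^{-1}tux)v_Y(x,u)\,du\right|\ll\frac{(1+N(Y))^r}{(1+d(Y))^k}\,\Phi_{r+k}(t,x).
\end{equation}
All the terms are multiplied by $\delta_B(b)$ when $x$ is replaced by $bx$. By Lemma \ref{lem representative}, it is thus enough to prove these bounds with $\int|f(x^{-1}tux)|R(x,u)^d\,du$ in place of $\Phi_d(t,x)$.

By \eqref{ball} and Lemma \ref{lem fan}(i), $W_{t,x}(a)$ vanishes unless $\beta(H_T(a))\leq C\sigma(x)$ for all $\beta$, where $C$ depends only on $f$. So Corollary \ref{cor comparison} applies on the support of $W_{t,x}$, with $R=\sigma(x)$. It shows that the integral over $\oT$ runs over a set of volume $O((N(Y)+\sigma(x))^r)$. With Proposition \ref{prop weight}, this gives \eqref{final 1}. It also gives \eqref{final 2} when $\sigma(x)>\delta d(Y)$, since then $1+d(Y)\ll R(x,u)$.

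Suppose that $\sigma(x)\leq\delta d(Y)$. Then Corollary \ref{cor comparison} gives
$$\int_{\oT}\kappa_Y(ax)W_{t,x}(a)\,da=\sum_{\mu\in\Lambda_T\cap\Pi_Y(x)}\int_{U(F)}f(x^{-1}tux)c_u(\mu)\,du=\int_{U(F)}f(x^{-1}tux)\widetilde v_Y(x,u)\,du,$$
where the interchange is justified by \eqref{crude}. The difference $\widetilde v_Y-v_Y$ is $O((N(Y)+R(x,u))^r)$, and it vanishes unless $R(x,u)>\delta d(Y)$. This proves \eqref{final 2} in the remaining case.

Now integrate over $t$ and $x$, using Proposition \ref{prop moments}. From \eqref{final 1} we get \eqref{unfolded}, the absolute convergence of $I_Y(f)$ and $J_Y(f)$, and the local boundedness of $Y\mapsto J_Y(f)$. The weights are quasi-polynomials of degree at most $r$ with a common period lattice, so $J_Y(f)$ is one as well. This is part (i). Part (ii) follows from \eqref{final 2}. \qed

\end{document}
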